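# The scale of a Baumslag–Solitar completion is the numerator of a fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder and Willis computed the scale function of the totally disconnected completion $G_{m,n}$ of the Baumslag–Solitar group $\mathrm{BS}(m,n)$. We give a one-page proof from the definition of the scale. In any group with a compact open procyclic subgroup $A$, the scale of $x$ is the numerator of the modular function at $x$, and it is attained at $A\cap xAx^{-1}$. The proof treats all nonzero $m,n$ and all elements of $G_{m,n}$ at once. It uses no normal forms, no tidy subgroups and no limit formula.

## 1. The theorem

Let $G$ be a totally disconnected locally compact group, and write $V^x=x^{-1}Vx$. The *scale* of $x\in G$ [12, 13] is

$$s(x)=\min\{[V:V\cap V^x] : V \text{ a compact open subgroup of } G\}.$$

A subgroup attaining the minimum is *minimizing* for $x$.

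Fix nonzero integers $m,n$, and put

$$\Gamma=\mathrm{BS}(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle,\qquad H=\langle a\rangle .$$

The group $G_{m,n}$ is the closure of the image of $\Gamma$ in $\mathrm{Sym}(\Gamma/H)$, in the topology of pointwise convergence. Let $A$ be the stabilizer in $G_{m,n}$ of the point $H$.

Let $\rho:\Gamma\to\mathbb Z$ be the homomorphism with $\rho(a)=0$ and $\rho(t)=1$. If $x\in G_{m,n}$ sends $H$ to $wH$, put $\rho(x)=\rho(w)$. This is well defined because $\rho$ vanishes on $H$. Finally, with gcd and lcm taken positive, put

$$M=\frac{\operatorname{lcm}(m,n)}{|n|}=\frac{|m|}{\gcd(m,n)},\qquad N=\frac{\operatorname{lcm}(m,n)}{|m|}=\frac{|n|}{\gcd(m,n)}.$$

Thus $M/N$ is $|m/n|$ in lowest terms.

**Theorem 1 (Elder–Willis [5]).** *For all nonzero $m,n$ and every $x\in G_{m,n}$,*

$$s(x)=\begin{cases}M^{\rho(x)}&\text{if }\rho(x)\ge 0,\\ N^{-\rho(x)}&\text{if }\rho(x)\le 0.\end{cases}$$

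*In particular, the set of scales of $G_{m,n}$ is $\{M^k,\,N^k : k=0,1,2,\dots\}$.*

### Previous proofs

Elder and Willis give two proofs.

The first [5, §6] reduces to elements of $\Gamma$ by continuity of the scale. It puts words into a special form and, using Britton's lemma, follows intersections of conjugates of $H$ along paths in two infinite graphs. It treats separately the cases where $|m|=|n|$, where one parameter properly divides the other, and where neither divides the other. The last case needs Möller's limit formula [10, Theorem 7.7].

The second [5, §8] is shorter, and is the simplest earlier proof I know. It identifies an open subgroup of $A$ with a product of groups $\mathbb Z_p$, and determines the modular function and the quasi-centre. It then constructs a tidy subgroup using results of Willis [12] and Baumgartner–Willis [3], and reads off the scale from the theorem that tidy subgroups are minimizing [13].

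Glöckner [6, 7] computed scales on $p$-adic Lie groups and on groups built from them, also by finding tidy subgroups. Houdayer and Raum [8] later classified the groups $G_{m,n}$ with $|m|,|n|\ge2$ up to isomorphism, quoting Theorem 1 as an input.

### What is new

The contribution is the proof. It rests on Proposition 2, which computes the scale in every group with a compact open procyclic subgroup by taking one least common multiple. I have not seen this argument in the literature.

Of the steps in the second Elder–Willis proof, only the computation of the modular function remains. No theorem about the scale is used, and neither is Britton's lemma or the $p$-adic structure of $A$. The only outside tool is Haar measure, and Remark 3 removes that too. The proof also gives the explicit minimizing subgroup $A\cap xAx^{-1}$ for every $x$, and it applies unchanged to every group with a commensurated infinite cyclic subgroup (Corollary 4).

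Several ingredients are known. Formula (1) below is standard [4, Lemma 2.1], and writing modular values in lowest terms is used in [1] to bound degrees of Cayley–Abels graphs. Intersecting a subgroup with its conjugates is the first step of Willis's tidying procedure. The modular function of $G_{m,n}$ appears in [5] and [11, §9]. On $\Gamma$ it is the modular homomorphism of Bass and Kulkarni [2]; see also [9].

The proof of Theorem 1 occupies Sections 2 and 3. Section 4 is not needed for it, and recovers the flat rank and local structure found in [5].

## 2. Groups with a compact open procyclic subgroup

Let $G$ be a totally disconnected locally compact group with left Haar measure $\mu$. Conjugation by $x$ rescales $\mu$, so the number

$$\Delta(x)=\frac{\mu(V)}{\mu(V^x)}=\frac{[V:V\cap V^x]}{[V^x:V\cap V^x]} \tag{1}$$

is the same for all compact open subgroups $V$. This is the *modular function*. It is a homomorphism $G\to\mathbb Q_{>0}$, since $V^{xy}=(V^x)^y$. It equals $1$ on every compact open subgroup $V$, since $V^x=V$ for $x\in V$.

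**Proposition 2.** *Suppose $G$ has a compact open subgroup $A$ with a dense cyclic subgroup $\langle a\rangle$. Then for every $x\in G$, the scale $s(x)$ is the numerator of $\Delta(x)$ in lowest terms, and $A\cap xAx^{-1}$ is minimizing for $x$.*

*Proof.* By (1), every index $[V:V\cap V^x]$ is a multiple of that numerator. It remains to show that $U=A\cap xAx^{-1}$ gives equality.

The group $A$ is abelian. If $W$ is an open subgroup of $A$, then by density the finite group $A/W$ is generated by the image of $a$. Hence, for $r\in\mathbb Z$,

$$a^r\in W\iff [A:W]\text{ divides } r. \tag{2}$$

Both $U$ and $U^x=x^{-1}Ax\cap A$ are open subgroups of $A$. Let their indices in $A$ be $i$ and $j$ respectively. Then

$$\Delta(x)=\frac{\mu(U)}{\mu(U^x)}=\frac ji. \tag{3}$$

By (2), $a^r\in U\cap U^x$ exactly when both $i$ and $j$ divide $r$. So, by (2) again, $[A:U\cap U^x]=\operatorname{lcm}(i,j)$. Therefore

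$$[U:U\cap U^x]=\frac{\operatorname{lcm}(i,j)}{i}=\frac{j}{\gcd(i,j)},$$

which is the numerator of $j/i$ in lowest terms. ∎

## 3. Proof of Theorem 1

We use the same letter for an element of $\Gamma$ and its image in $G_{m,n}$. We do not assume that $\Gamma$ acts faithfully.

**Proposition 2 applies.** This is part of the standard construction of $G_{m,n}$, and we recall why. The stabilizer $A$ is open and closed. The image of $\Gamma$ is dense and meets $A$ in $\langle a\rangle$, so $A=\overline{\langle a\rangle}$.

By the defining relation, $H$ is commensurable with $tHt^{-1}$, and hence with all its conjugates in $\Gamma$. So every cycle of $a$ on $\Gamma/H$ is finite. Thus $A$ is a closed subgroup of the product of the finite symmetric groups on these cycles, and is compact.

**The value of $\Delta(t)$.** Take $x=t$ in (3). The permutation $a^r$ lies in $tAt^{-1}$ exactly when it fixes the point $tH$, that is, when $a^r\in tHt^{-1}$ in $\Gamma$. The same holds with $t^{-1}$ in place of $t$. So (2) gives, in $\Gamma$,

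$$H\cap tHt^{-1}=\langle a^i\rangle,\qquad t^{-1}Ht\cap H=\langle a^j\rangle .$$

The element $a$ has infinite order in $\Gamma$, because $\Gamma$ acts on $\mathbb Q$ by $a(z)=z+1$ and $t(z)=nz/m$. Conjugation by $t$ carries the first of these infinite cyclic groups onto the second, so $t^{-1}a^it=a^{\pm j}$. Taking $n$th powers gives $a^{im}=a^{\pm jn}$. Hence

$$\Delta(t)=j/i=|m/n|=M/N .$$

**Conclusion.** Let $x\in G_{m,n}$ send $H$ to $wH$, so that $x\in wA$. Since $\Delta$ is a homomorphism that is trivial on $A$, and in particular on $a$,

$$\Delta(x)=\Delta(w)=(M/N)^{\rho(x)}.$$

As $M$ and $N$ are coprime, the numerator of this fraction is $M^{\rho(x)}$ if $\rho(x)\ge0$, and $N^{-\rho(x)}$ if $\rho(x)\le0$. By Proposition 2 it equals $s(x)$. Every listed value occurs, since $\rho(t^k)=k$ for all $k\in\mathbb Z$. ∎

**Remark 3.** Haar measure is only a convenience. For a compact open subgroup $V$, one can define $\mu(V)=[V:W]/[A:W]$, where $W$ is any open subgroup of $V\cap A$. By multiplicativity of indices, this does not depend on $W$, and $\mu(V)/\mu(V')=[V:V']$ for every open subgroup $V'\le V$. Conjugation preserves indices, so $\mu(V)/\mu(V^x)$ is unchanged when $V$ is replaced by an open subgroup. Any two compact open subgroups have a common open subgroup, so the ratio is independent of $V$. These are the only properties of $\mu$ used above.

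## 4. Further consequences

The argument used very little about $\mathrm{BS}(m,n)$.

**Corollary 4.** *Let $\Gamma$ be any group with an infinite cyclic subgroup $H=\langle a\rangle$ that is commensurable with all its conjugates. Let $G$ be the closure of the image of $\Gamma$ in $\mathrm{Sym}(\Gamma/H)$. Suppose that $x\in G$ sends $H$ to $wH$, and choose nonzero integers $p,q$ with $w^{-1}a^pw=a^q$. Then $s(x)=|q|/\gcd(p,q)$.*

*Proof.* The first two steps of Section 3, with $w,p,q$ in place of $t,n,m$, show that Proposition 2 applies and that $\Delta(w)=|q/p|$. Since $x\in wA$, we have $\Delta(x)=\Delta(w)$. ∎

This covers all generalized Baumslag–Solitar groups, with $H$ a vertex group.

We now return to $G_{m,n}$ and prove the other two results announced in the abstract of [5].

A subgroup $P$ is *flat* if a single compact open subgroup is minimizing for all its elements. Its *flat rank* is the rank of the free abelian group $P/P_1$, where $P_1=\{x\in P: s(x)=s(x^{-1})=1\}$. The flat rank of $G_{m,n}$ is the supremum of these ranks over its flat subgroups.

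**Corollary 5 ([5, §7]).** *The flat rank of $G_{m,n}$ is $0$ if $|m|=|n|$, and $1$ otherwise.*

*Proof.* Proposition 2 gives $P_1=P\cap\ker\Delta$. So $P/P_1$ is isomorphic to $\Delta(P)$, a subgroup of $\langle M/N\rangle\le\mathbb Q_{>0}$. The group $\langle M/N\rangle$ is trivial if $|m|=|n|$ and infinite cyclic otherwise, and it equals $\Delta(\langle t\rangle)$. It therefore suffices to check that $\langle t\rangle$ is flat.

Let $U$ be minimizing for $t$, and let $k\ge1$. Apply the inequality

$$[V_1:V_1\cap V_3]\le[V_1:V_1\cap V_2]\,[V_2:V_2\cap V_3]$$

along the sequence $U,U^t,\dots,U^{t^k}$. This gives $[U:U\cap U^{t^k}]\le M^k=s(t^k)$, so equality holds. Then, by (1),

$$[U:U\cap U^{t^{-k}}]=[U^{t^k}:U^{t^k}\cap U]=M^k/\Delta(t^k)=N^k=s(t^{-k}).$$

So $U$ is minimizing for every power of $t$. ∎

**Corollary 6 ([5, §8]).** *Let $d=\gcd(m,n)$. The subgroup $B=\overline{\langle a^d\rangle}$ is compact and open, $A/B$ is cyclic of order dividing $d$, and*

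$$B\cong\prod_{p\text{ prime},\ p\mid MN}\mathbb Z_p .$$

*Proof.* The union of the cosets $a^rB$ with $0\le r<d$ is closed and contains $\langle a\rangle$, so it equals $A$. Hence $A/B$ is cyclic of order dividing $d$. Being closed and of finite index in $A$, the subgroup $B$ is compact and open.

Put $b=a^d$ and $K=MN$. Statement (2) holds for $B$ and $b$. In particular, if the index of one open subgroup of $B$ divides that of another, then the first contains the second.

The defining relation reads $tb^Mt^{-1}=b^{\pm N}$. So conjugation by $t$ or $t^{-1}$ maps $\langle b^{K^{k+1}}\rangle$ into $\langle b^{K^k}\rangle$ for each $k\ge0$. It follows that $b^{K^k}$ fixes $wH$ whenever $w$ is a word with at most $k$ letters $t^{\pm1}$. Thus $b^{K^k}\to1$ in $G_{m,n}$. By (2), the index of every open subgroup of $B$ divides a power of $K$.

Conversely, by (1), the indices of $B\cap B^{t^k}$ and $B\cap B^{t^{-k}}$ in $B$ are divisible by $M^k$ and $N^k$ respectively. The quotient of $B$ by the intersection of these two subgroups is therefore cyclic of order divisible by $K^k$. So $B$ has an open subgroup of index $K^k$ for every $k$.

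These subgroups form a descending chain, and every open subgroup of $B$ contains one of them. Hence $B\cong\varprojlim_k\mathbb Z/K^k\mathbb Z\cong\prod_{p\mid K}\mathbb Z_p$. ∎
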